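# Higgs zeros and the nonabelian locus of large mass $\mathrm G_2$ and Calabi–Yau monopoles: a maximum principle, tightness, and energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large mass monopoles on an asymptotically conical $\mathrm G_2$-manifold or Calabi–Yau $3$-fold, Fadel and Oliveira proved that $\mathcal S\subset\mathcal Z\subset\mathcal C$. Here $\mathcal S$ supports the limiting calibrated cycle, $\mathcal Z$ is the limiting Higgs zero set, and $\mathcal C$ is the limiting nonabelian locus. With no further hypothesis, we prove that $\mathcal Z=\mathcal C$, that this set is compact and obeys a maximum principle off $\mathcal S$, and that no curvature concentration escapes to infinity. If $\mathcal S$ is smooth or has conical or edge singularities, with arbitrary multiplicities, we also bound the energy away from $\mathcal S$, and Li's harmonic corrections, independently of the mass. Along a subsequence, $\mathcal C\setminus\mathcal S$ is then the support of an associative or holomorphic integral current of finite mass. On the Bryant–Salamon manifolds $\Lambda^2_-(S^4)$, $\Lambda^2_-(\mathbb{CP}^2)$ and on the Stenzel manifold, $\mathcal S=\mathcal Z=\mathcal C$ without any assumption on symmetry or charge.

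## 1. Introduction

### 1.1. Context

Let $(X^n,g)$ be a one-ended asymptotically conical (AC) manifold of one of two types.

- A $\mathrm G_2$-manifold: $n=7$, $\Xi$ is the associative $3$-form, and $\Theta=*\Xi$.
- A Calabi–Yau $3$-fold: $n=6$, $\Xi$ is the Kähler form, and $\Theta$ is the real part of the holomorphic volume form.

We put $p:=n-4$, so that $\Xi$ and $\Theta$ are calibrations of degrees $p$ and $p+1$. A *$\Theta$-monopole* is a connection $\nabla$ and a Higgs field $\Phi$ with
$$F_\nabla\wedge\Theta=*\nabla\Phi ,$$
where $F_\nabla$ is also required to be primitive in the Calabi–Yau case. Its mass is the limit of $|\Phi|$ at infinity.

Donaldson and Segal [DS] predicted that monopoles of large mass concentrate along a $\Theta$-calibrated cycle and become abelian elsewhere. This paper concerns the second half of that prediction. Away from the cycle, the energy has in general only been known to be of smaller order than the mass. This leaves room for an unbounded number of instanton bubbles.

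### 1.2. Relation to previous work and contributions

Building on the asymptotic theory of Fadel–Nagy–Oliveira [FNO], Li [Li1] constructed the limiting calibrated cycle $T$. He also constructed a singular abelian limit, after correcting the longitudinal curvature by $L^2$-harmonic forms $\sigma_i$. Parise–Pigati–Stern [PPS] obtained a limiting cycle variationally.

Fadel and Oliveira [FO] identified the two cycles and proved
$$\mathcal S\subset\mathcal Z\subset\mathcal C=\mathcal S\cup\mathcal O,\qquad \|\sigma_i\|_{L^2}^2=o(m_i),$$
where $\mathcal O$ is their obstruction locus for codimension-three monotonicity. They leave open [FO, §8] whether $\mathcal Z=\mathcal C$, whether $\mathcal C$ is bounded or even different from $X$, whether the concentration loci can escape to infinity, and whether the $\sigma_i$ are bounded.

The closest later work is Li's [Li2]. He assumes that $T$ is $Q$ times a smooth closed submanifold, and bounds the energy away from it by $O(1+\mathsf D_i^2/m_i)$. Here $\mathsf D_i/m_i$ measures the $L^2$ distance of the monopole cores from a reference submanifold. He deduces smooth convergence off a set of codimension four when $\mathsf D_i^2=O(m_i)$, a hypothesis which is not needed if $Q=1$.

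We add the following.

1. We settle the first three questions above for every $T$, and improve $o(m_i)$ by a power of $m_i$.
2. We prove a uniform energy bound for all multiplicities, with no hypothesis on $\mathsf D_i$, and allow a class of singular supports. This settles the fourth question for that class.

Several ideas come from elsewhere.

- The maximum principle for blow-up sets is modelled on White's theorem for minimal varieties [Wh], and uses the plurisubharmonic functions of Harvey–Lawson [HL].
- White's argument needs a nonnegative stress tensor, which Yang–Mills fields do not have. Our substitute is a quantitative collapsing lemma. Qualitative collapsing by Lipschitz perturbations is due to Bate [Ba]. Convex functions with large Hessian determinant were used for related purposes by Serre [Se] and De Masi–Gasparetto [DG].
- Once the energy is bounded, we adapt Tian's analysis [Ti].
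- Section 6 is inspired by Duval's proof [Du] of the reverse isoperimetric inequality of Groman–Solomon [GS], by Duval–Sibony's rational convexity theorem [DuS], and by Eliashberg's pseudoconvex handles [El].

### 1.3. Main results

We work in the *Main Setting* of [FO]. Let $\rho\geq1$ be a radius function and $B_R:=\{\rho<R\}$. The pairs $(\nabla_i,\Phi_i)$ are $\Theta$-monopoles on a fixed $\mathrm{SU}(2)$- or $\mathrm{SO}(3)$-bundle, with $0<\|\nabla_i\Phi_i\|_{L^2}<\infty$ and $|F_{\nabla_i}|=O_i(\rho^{-2})$. The monopole class is fixed and the masses $m_i$ tend to infinity. We have passed to a subsequence along which the limits in (Q3) below exist.

Set $e_i:=|F_{\nabla_i}|^2+|\nabla_i\Phi_i|^2$, $\mathcal S:=\operatorname{spt}T$ and $Z_i:=\Phi_i^{-1}(0)$. Li's concentration loci are
$$C_i:=\{\mathcal P_i>\Lambda_0^{-1}\},\qquad \mathcal P_i(x):=m_i^{-2}\int_X\frac{|F_{\nabla_i}|^2}{\max\{d(x,\cdot),m_i^{-1}\}^{n-2}},$$
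with the fixed constant $\Lambda_0$ of [FO]. The sets $\mathcal Z$ and $\mathcal C$ are the Kuratowski upper limits of $Z_i$ and $C_i$.

A smooth function $\varrho$ is *strictly $\Xi$-plurisubharmonic* (strictly psh) at $x$ if $\operatorname{tr}_\Pi D^2\varrho>0$ for every $\Xi$-calibrated $p$-plane $\Pi$ at $x$. A relatively closed subset $\mathcal B$ of an open set *obeys the maximum principle* if $\varrho|_{\mathcal B}$ never has a local maximum at a point where $\varrho$ is strictly psh.

**Theorem A (Higgs zeros, tightness, and the maximum principle).** *In the Main Setting the following hold.*

1. *$d_{\mathcal H}(Z_i,\overline{C_i})\to0$, the Hausdorff distance being taken on all of $X$. In particular,*
$$\mathcal Z=\mathcal C=\mathcal S\cup\mathcal O.$$
2. *One compact set contains $C_i$ for all large $i$. Thus $\mathcal C$ is compact.*
3. *$\mathcal C\setminus\mathcal S$ obeys the maximum principle in $X\setminus\mathcal S$.*
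4. *There is $\gamma=\gamma(n)>0$ such that, for every compact $K\subset X\setminus\mathcal S$,*
$$\|\sigma_i\|_{L^2(X)}^2+\int_Ke_i=O(m_i^{1-\gamma}).$$

The next theorem gives the optimal form of (4) under a hypothesis on the set $\mathcal S$ alone. Let $E$ be the set of points of $\mathcal S$ near which $\mathcal S$ is not a smooth embedded submanifold.

**Definition 1.1.** We call $\mathcal S$ *tame* if $E=\varnothing$, or if there are $c>0$ and a continuous function $f\geq0$ near $E$, vanishing exactly on $E$ and smooth elsewhere, such that off $E$
$$Df\text{ is tangent to }\mathcal S,\qquad c|Df|^2\leq f,\qquad \operatorname{tr}_\Pi D^2f\geq c\ \text{ for every }p\text{-plane }\Pi .$$

Isolated conical singularities, edges, and clean intersections of two smooth components are tame (Lemma 6.1).

**Theorem B (Uniform bounds and the structure of $\mathcal C$).** *In the Main Setting, suppose that $\mathcal S$ is tame. Then for every compact $K\subset X\setminus\mathcal S$,*
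$$\sup_i\|\sigma_i\|_{L^2(X)}<\infty,\qquad \sup_i\int_Ke_i<\infty .$$
*After passing to a subsequence, there are a closed $\Xi$-calibrated locally integral $p$-current $A$ on $X\setminus\mathcal S$ of finite mass, and a smooth $2$-form $\omega_\infty$ on $X\setminus\mathcal S$, such that:*

1. *$|F_{\nabla_i}|^2\mathrm{vol}\rightharpoonup|\omega_\infty|^2\mathrm{vol}+16\pi^2\|A\|$ on $X\setminus\mathcal S$.*
2. *$Z_i$ and $\overline{C_i}$ converge in Hausdorff distance to $\mathcal C=\mathcal S\cup\operatorname{spt}A$, and $\mathcal H^{n-4}(\mathcal C\setminus\mathcal S)<\infty$.*
3. *Modulo gauge, $(\nabla_i,\Phi_i-m_i\Phi_i/|\Phi_i|)$ converges in $C^\infty_{\rm loc}$ to an abelian monopole on the dense open set $X\setminus\mathcal C$.*

**Corollary C (Absence of excess).** *If $\mathcal S$ is smooth and $[\Xi]=0$ in $H^p(X,\mathcal S;\mathbb R)$, then $\mathcal S=\mathcal Z=\mathcal C$. This applies to every sequence in the Main Setting on the Bryant–Salamon manifolds $\Lambda^2_-(S^4)$, $\Lambda^2_-(\mathbb{CP}^2)$ and on the Stenzel manifold $T^*S^3$.*

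For the cohomogeneity-one families on these three manifolds, the equality is part of [FO, Theorem C]. We do not prove Theorem B for arbitrary singular supports.

### 1.4. Organization

Section 2 collects the tools. Section 3 proves calibration inequalities with superlinear errors, and Section 4 turns them into maximum principles. Theorem A is proved in Section 5, and Theorem B and Corollary C in Section 6. Section 7 states what remains open.

## 2. Analytic foundations

### 2.1. Notation and quoted results

As in [FO], the inner product on $\mathfrak{su}(2)\simeq\mathfrak{so}(3)$ is $-2\operatorname{tr}_{\mathbb C^2}(ab)$, and $\Delta=d^*d$ on functions. The Levi-Civita connection is $D$, the comass is $\|\cdot\|$, and $d_{\mathcal S}$ is the distance to $\mathcal S$. We usually drop the index $i$ and write
$$\mathcal F:=(F,\nabla\Phi),\qquad u:=\frac{m^2-|\Phi|^2}{2m},\qquad \omega:=\frac{\langle F,\Phi\rangle}{m},\qquad \Psi:=\frac{\Phi}{|\Phi|}.$$
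The superscript $\perp$ denotes the component orthogonal to $\Psi$.

Monopoles satisfy $\nabla^*\nabla\Phi=0$ and $d_\nabla^*F=[\nabla\Phi,\Phi]$. Hence
$$\Delta u=m^{-1}|\nabla\Phi|^2,\qquad \omega\wedge\Theta=-*du,\qquad |d\omega|+|d^*\omega|\leq Cm^{-1}|F||\nabla\Phi|. \tag{2.1}$$

Let $\Lambda$ be contraction with the Kähler form, and put $\Lambda=0$ in the $\mathrm G_2$ case. For any adjoint-valued $2$-form $F$ and any simple $p$-covector $\xi$,
$$|F|^2\mathrm{vol}=-\langle F\wedge F\rangle\wedge\Xi+\bigl(|F\wedge\Theta|^2+|\Lambda F|^2\bigr)\mathrm{vol},\qquad |\langle F\wedge F\rangle\wedge\xi|\leq|F|^2|\xi|. \tag{2.2}$$

On a $\Xi$-calibrated plane $\Pi$ one has [HL]
$$d(\iota_{D\varrho}\Xi)(\Pi)=\operatorname{tr}_\Pi D^2\varrho,\qquad (d\varrho\wedge\iota_{D\varrho}\Xi)(\Pi)=\bigl|d\varrho|_\Pi\bigr|^2 . \tag{2.3}$$

We quote the following results, all of which are stated in [FO] for both structure groups.

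- **(Q1)** [FNO], [FO, §2]. We have $|\Phi_i|\leq m_i$ and $\|\nabla_i\Phi_i\|_{L^2}^2=4\pi km_i$, with $k$ fixed. Moreover $u_i=m_i^{-1}\int\mathsf G(\cdot,y)|\nabla_i\Phi_i|^2(y)$, where $\mathsf G\leq Cd^{2-n}$ is the Green function. For fixed $i$, $|\nabla_i\Phi_i|=O(\rho^{1-n})$.
- **(Q2)** [Li1, Lemma 2.3]. For $R\geq R_0$ we have $\int_{B_R}|F_{\nabla_i}|^2\leq4\pi km_i+CR^p$.
- **(Q3)** [Li1, Theorems 1.12, 1.16], [FO, Theorem A, §7]. The measures $m_i^{-1}e_i\,\mathrm{vol}$ converge to $8\pi\|T\|$, where $T\ne0$ is a compactly supported $\Theta$-calibrated integral cycle. Both $u_i$ and $\omega_i+4\pi\sigma_i$ converge in $L^1_{\rm loc}(X)$. The $L^2$-harmonic $2$-forms make up a finite-dimensional space and satisfy $\sigma\wedge\Theta=0$ and $\Lambda\sigma=0$.
- **(Q4)** [FO, Theorem C.4]. If $r$ is below the geometric scale and $r^{-p}\int_{B_r(x)}e<\varepsilon_0$, then $|\mathcal F|\leq Cr^{-2}$ and $|\nabla\mathcal F|\leq Cr^{-3}$ on $B_{r/2}(x)$. The constants do not depend on $|\Phi|$.
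- **(Q5)** [FO, Theorems A, B]. For large $i$ we have $Z_i\subset C_i$. Also $\sup_{\mathcal S}d(\cdot,Z_i)\to0$ and $\mathcal C=\mathcal S\cup\mathcal O$.
- **(Q6)** [FO, Corollary F]. If the $\sigma_i$ are bounded in $L^2$, then a subsequence converges on $X\setminus\mathcal C$ in the sense of Theorem B(3).

### 2.2. Collapsing sets of small content

Say that a set has *$j$-content at most $\delta$* if it is covered by finitely many balls whose radii satisfy $\sum r_a^j\leq\delta$.

**Lemma 2.1 (Collapsing).** *Let $2\le j\leq n$, and let $\Omega\subset B_1(0)\subset\mathbb R^n$ have $j$-content at most $\delta\leq\delta_0(n)$. There is a smooth $1$-Lipschitz map $\phi:B_1(0)\to\mathbb R^n$ with $|\phi-\mathrm{id}|\leq\delta^{1/(2j)}$ such that the $j$-th largest singular value of $D\phi$ is at most $\delta$ on $\Omega$.*

*Proof.* After doubling the radii $r_a$, we may take the centres in $B_1(0)$. For any list $\mathbf x=(x_a)$ of centres in $\overline B_2(0)$, put $\Omega(\mathbf x):=\bigcup_a\overline B_{r_a}(x_a)$.

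Let $\pi_V$ be the projection to a coordinate $j$-plane $V$. The set $\pi_V\Omega(\mathbf x)$ has measure at most $C\delta$. Choose a smooth function $q_V>0$ on $V\cap\overline B_4(0)$ with $q_V>1$ on this set and $\int q_V\leq C\delta$. By [CNS], the equation $\det D^2f_V=q_V$ has a smooth convex solution with zero boundary values. Alexandrov's estimate gives $|f_V|\leq C\delta^{1/j}$. By convexity, $|Df_V|\leq C\delta^{1/j}$ on $V\cap\overline B_3(0)$.

The function $f:=\sum_Vf_V\circ\pi_V$ is convex. Given a $j$-plane $\Pi$, some $\pi_V|_\Pi$ has Jacobian at least $\binom nj^{-1/2}$. The arithmetic-geometric mean inequality therefore gives
$$\operatorname{tr}_\Pi D^2f\geq c(n)>0\quad\text{on }\Omega(\mathbf x),\text{ for every }j\text{-plane }\Pi.$$
The same $f$ serves all nearby lists, so finitely many functions serve all lists. Choose $t\in(0,1]$ with $0\leq tD^2f\leq I$ on $\overline B_3(0)$ for each of them.

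The map $\psi:=\mathrm{id}-tDf$ is $1$-Lipschitz and moves points by at most $Ct\delta^{1/j}$. It sends $\Omega(\mathbf x)$ into $\Omega(\psi(\mathbf x))$, and the operator norm of $\Lambda^jD\psi$ is at most $e^{-ct}$ on $\Omega(\mathbf x)$.

Let $\phi$ be the composition of $\lceil j\log(1/\delta)/(ct)\rceil$ such maps, each adapted to the current list of centres. The total displacement is at most $C\delta^{1/j}\log(1/\delta)\leq\delta^{1/(2j)}$, so the composition is defined. On $\Omega$, the product of the $j$ largest singular values of $D\phi$ is at most $\delta^j$. ∎

**Lemma 2.2 (Closed forms carried by thin sets).** *Let $O$ be an open subset of a fixed compact region of a Riemannian $n$-manifold, and let $2\le l<n$. Let $\Gamma$ be a smooth closed $(n-l)$-form on $O$, and $w$ a function with $|\Gamma\wedge\xi|\leq w|\xi|$ for all simple $l$-covectors $\xi$. Let an $l$-form $\alpha$ and a function $\chi\geq\|\alpha\|$ be supported in $O$ at distance at least $\epsilon\in(0,1]$ from $\partial O$.*

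*If $\Omega$ has $(l+1)$-content at most $\delta$, then*
$$\int\Gamma\wedge\alpha\leq\int\chi w+C\bigl(\|\alpha\|_{C^1}+\|\chi\|_{C^1}\bigr)\Bigl(\epsilon^{-1}\delta^{1/(4n)}\int_Ow+\int_{O\setminus\Omega}w\Bigr).$$
*If $\Omega$ has $l$-content at most $\delta$, the same holds without the term $\int\chi w$.*

*Proof.* Normalize the sum of the $C^1$ norms to be $1$, and put $\ell:=\delta^{1/(4n)}$. Since $|\Gamma|\leq Cw$, we may assume that $\ell/\epsilon$ is small. Take a partition of unity $\{\zeta_b\}$ on balls of radius $\ell$, with $|d\zeta_b|\leq C/\ell$ and with bounded overlap of the doubled balls $B_b$.

In normal coordinates at the centre of $B_b$, apply Lemma 2.1 to $\Omega\cap B_b$, with $j=l+1$ in the first case and $j=l$ in the second. The resulting map $\phi$ has displacement at most $C\ell^2$. The linear homotopy from $\mathrm{id}$ to $\phi$ shows that $\phi^*(\zeta_b\alpha)-\zeta_b\alpha$ is the differential of a form compactly supported in $B_b$, plus a form bounded by $C\ell^2\sup|d(\zeta_b\alpha)|\leq C\ell$. Since $\Gamma$ is closed,
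$$\int\Gamma\wedge\zeta_b\alpha\leq\int\Gamma\wedge\phi^*(\zeta_b\alpha)+C\ell\int_{B_b}w .$$

On $\Omega$, the differential $D\phi$ is within $C\delta$ of a contraction of rank at most $j-1$. If $j=l$, then $\phi^*(\zeta_b\alpha)=O(\delta)$ there. If $j=l+1$, it is within $O(\delta)$ of a *simple* covector of norm at most
$$(1+C\ell)\,(\zeta_b\chi)\circ\phi\leq\zeta_b\chi+C\ell .$$
Off $\Omega$ it is bounded by $C$. Summing over $b$ proves both statements. ∎

### 2.3. Transgression, transverse decay, and iteration

Where $\Phi\neq0$, put
$$b:=[\Psi,\nabla\Psi],\qquad \mathfrak c:=\langle F-\tfrac12[b\wedge b],\Psi\rangle .$$
The connection $\nabla^0:=\nabla-b$ preserves $\Psi$ and has curvature $\mathfrak c\otimes\Psi$. In particular $d\mathfrak c=0$. Also $|b|\leq|\nabla\Phi|/|\Phi|$.

**Lemma 2.3 (Transgression).** *Let $(\nabla,\Phi)$ be any configuration on a $4$-disc $\mathbb D$ with $\Phi\neq0$ on $\partial\mathbb D$, and write $\mathfrak c=d\beta$ on $\partial\mathbb D$. Then*
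$$\int_{\mathbb D}\langle F\wedge F\rangle-\int_{\partial\mathbb D}\bigl(\langle b\wedge F\rangle+\beta\wedge\mathfrak c\bigr)\in16\pi^2\mathbb Z .$$
*This number is zero if $\Phi$ has no zeros in $\mathbb D$.*

*Proof.* The form $b$ is orthogonal to $\Psi$, while $F_{\nabla^0}$ and $[b\wedge b]$ are parallel to $\Psi$, and $d_{\nabla^0}b=F^\perp$. The Chern–Simons formula thus reduces to
$$\langle F\wedge F\rangle=\mathfrak c\wedge\mathfrak c+d\langle b\wedge F\rangle .$$
Stokes' theorem gives the last assertion.

In general, deform $\nabla$ to $\nabla^0$ in a collar of $\partial\mathbb D$, and extend $\nabla^0$ as an abelian connection over a second disc. The displayed number is then the integral of $\langle F\wedge F\rangle$ for a bundle on $S^4$. Every such bundle lifts to $\mathrm{SU}(2)$, so the integral lies in $16\pi^2\mathbb Z$. ∎

The next inequality is of the kind used in [FNO] and [Li1].

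**Lemma 2.4 (Transverse decay).** *There is $\eta_0>0$ such that, for a monopole with $m$ large, the bounds $|\Phi|\geq m/2$, $|\mathcal F|\leq\eta_0m^2$ and $|\nabla\mathcal F|\leq\eta_0m^3$ imply*
$$\Delta|\mathcal F^\perp|^2\leq-\tfrac14m^2|\mathcal F^\perp|^2 .$$

*Proof.* The Weitzenböck formulas [FO, Appendix C] have the form
$$\nabla^*\nabla\mathcal F+|\Phi|^2\mathcal F^\perp=\mathrm{Rm}*\mathcal F+[\mathcal F,\mathcal F].$$
Write $\mathcal F=\varphi\otimes\Psi+\mathcal F^\perp$ and pair with $\mathcal F^\perp$. The right side contributes at most $C(1+|\mathcal F|)|\mathcal F^\perp|^2$.

We have $|\nabla\Psi|\leq2m^{-1}|\mathcal F^\perp|$ and $|D\varphi|\leq C\eta_0m^3$. The equation $\nabla^*\nabla\Phi=0$ gives $|(\nabla^*\nabla\Psi)^\perp|\leq4m^{-1}|\mathcal F||\nabla\Psi|$. Hence
$$|\langle\nabla^*\nabla(\varphi\otimes\Psi),\mathcal F^\perp\rangle|\leq C\eta_0m^2|\mathcal F^\perp|^2 .$$
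It follows that $\frac12\Delta|\mathcal F^\perp|^2\leq(C+C\eta_0m^2-\frac14m^2)|\mathcal F^\perp|^2$. ∎

**Lemma 2.5 (Iteration).** *Let $N_i:[0,2]\to[1,\infty)$ be nondecreasing with $N_i(2)=o(m_i)$, and let $a_i\geq1$. Suppose that for fixed $C,\gamma>0$,*
$$N_i(t)\leq C\epsilon^{-C}\bigl(a_i+m_i^{-\gamma}N_i(t+\epsilon)^{1+\gamma}\bigr)$$
*whenever $0<\epsilon\leq1$ and $0\le t\le 2-\epsilon$. Then $N_i(0)=O(a_i)$.*

*Proof.* Put $y:=N/m$ and start at $t=2$. As long as $y(t)^{1+\gamma}>a/m$, decrease $t$ by $y(t)^{\gamma/(2C)}$. The new value of $y$ is at most $2Cy(t)^{1+\gamma/2}$, which is at most $y(t)/2$ for large $i$. So the process stops, and the sum of the steps is $o(1)$. Thus $y(1)^{1+\gamma}\leq a/m$. The hypothesis with $t=0$ and $\epsilon=1$ now gives $N(0)\leq2Ca$. ∎

## 3. The reduced energy

### 3.1. The Local Setting

We shall work both on $X$ and on rescaled annuli in its end. The following setting covers both.

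**Local Setting.** A manifold $U$ carries torsion-free structures $(g_i,\Theta_i,\Xi_i)$ converging in $C^\infty_{\rm loc}$. It also carries monopoles $(\nabla_i,\Phi_i)$ for these structures, with $|\Phi_i|\leq m_i\to\infty$. On every compact $K\subset U$,
$$\int_Ke_i=O(m_i),\qquad\int_Ku_i=O(1).$$
The sequence is *source-free* if $\int_Ke_i=o(m_i)$ for every such $K$.

A *background* is a sequence of closed and coclosed real $2$-forms $h_i$ such that $\omega_i-h_i$ is bounded in $L^1_{\rm loc}$. By (Q3), the Main Setting is a Local Setting with background $-4\pi\sigma_i$, and it is source-free on $X\setminus\mathcal S$.

Backgrounds always exist on a closed coordinate ball. Indeed, let $h$ be the $L^2$ projection of $\omega$ to the closed and coclosed forms. By the $L^q$ Hodge–Morrey decomposition with $q>n$ [Sc, §2.4], a test form $\zeta$ equals $d\alpha+d^*\beta$ plus a closed and coclosed form. Here $\alpha$ has zero tangential boundary part, $\beta$ has zero normal boundary part, and $\|\alpha\|_\infty+\|\beta\|_\infty\leq C\|\zeta\|_\infty$. By duality and (2.1),
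$$\|\omega-h\|_{L^1}\leq C\bigl(\|d\omega\|_{L^1}+\|d^*\omega\|_{L^1}\bigr)\leq C.$$

By (2.1), $du$ is bounded in $L^1_{\rm loc}$. Interior estimates for the harmonic forms $h$, $h\wedge\Theta$ and $\Lambda h$ therefore give, locally,
$$|h|\leq Cm^{1/2},\qquad |h\wedge\Theta|+|\Lambda h|\leq C .$$
In the source-free case $|h|=o(m^{1/2})$. Two backgrounds differ by a locally bounded form.

Define the *reduced curvature* and *reduced energy density* by
$$\widetilde F:=F-m^{-1}h\otimes\Phi,\qquad \tilde e:=1+|\widetilde F|^2+|\nabla\Phi|^2 ,$$
and put
$$W:=-\langle\widetilde F\wedge\widetilde F\rangle,\qquad Y:=\langle\widetilde F\wedge\nabla\Phi\rangle=m\,d\omega+h\wedge du .$$
The form $Y$ is closed. Since $\widetilde F\wedge\Theta=*\nabla\Phi+O(1)$, we have $\tilde e\leq C(1+|\widetilde F|^2)$. Together with (2.2), the same relation gives
$$Y\wedge\Theta=\bigl(|\nabla\Phi|^2+O(|\nabla\Phi|)\bigr)\mathrm{vol},\qquad 0\leq|\widetilde F|^2\mathrm{vol}-W\wedge\Xi\leq C(1+|\nabla\Phi|^2)\,\mathrm{vol}. \tag{3.1}$$

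On a coordinate ball write $h=d\mathfrak a$ with $|\mathfrak a|\leq Cm^{1/2}$. The connection $\nabla':=\nabla-m^{-1}\mathfrak a\otimes\Phi$ satisfies $\nabla'\Phi=\nabla\Phi$ and has curvature $F'=\widetilde F+m^{-1}\mathfrak a\wedge\nabla\Phi$. Thus $W':=-\langle F'\wedge F'\rangle$ is closed, and
$$|W-W'|+\bigl||F'|^2-|\widetilde F|^2\bigr|\leq Cm^{-1/2}\tilde e. \tag{3.2}$$

**Convention.** Fix a compact $K\subset U$. In the rest of this section, $O\subset O'\subset K$ are open sets such that $O'$ contains the $\epsilon$-neighbourhood of $O$, where $0<\epsilon\leq1$. We put
$$N:=1+\int_{O'}\tilde e .$$
The symbol $\lesssim$ means $\leq$ up to a factor $C\epsilon^{-C}$, with $C$ independent of $O$, $O'$, $\epsilon$ and of all large $i$.

### 3.2. Concentration on a thin set

**Lemma 3.1.** *There are $c,C>0$ with the following property. Let $\kappa\in\{0,\frac12\}$ and $m^{-1/2}\leq\eta\leq c\epsilon^{C}$. Then there is a set $\Omega$ of $(p+1+\kappa)$-content at most $CN/(\eta m^{1+\kappa})$ such that $|\Phi|\geq m/2$ and $|\nabla\Phi|\leq m^2$ on $O\setminus\Omega$, and*
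$$\int_{O\setminus\Omega}\tilde e\lesssim1+\eta N .$$

*Proof.* Let $\mu$ be the restriction of $m^{-1}\tilde e\,\mathrm{vol}$ to $O'$, and set
$$\Omega:=\bigl\{x\in O:\ \mu(B_t(x))>\eta\,t^{p+1}(mt)^\kappa\text{ for some }t\geq m^{-1}\bigr\}.$$
Vitali's lemma gives the content bound.

*Step 1: pointwise bounds.* Fix $x\in O\setminus\Omega$ and put $s:=\eta^{-1/2}m^{-1}\leq\eta^{3/2}$. Since $e\leq2\tilde e+Cm$,
$$s^{-p}\int_{B_s(x)}e\leq2\eta(ms)^{1+\kappa}+Cms^4\leq C\eta^{1/4}.$$
By (Q4), $|\mathcal F|\leq C\eta m^2$ and $|\nabla\mathcal F|\leq C\eta m^3$ on $B_{s/2}(x)$. Consequently
$$\mu(B_t(x))\leq C\eta\,t^{p+1}\min\{(mt)^3,(mt)^\kappa\}\qquad\text{for all }t>0. \tag{3.3}$$

Let $I_j$ denote integration against the kernel $d(x,y)^{j-n}$. By (3.3), $I_2\mu(x)\leq C\eta m$. The interior estimate for the first equation in (2.1) gives $u(x)\lesssim1+I_2\mu(x)\lesssim\eta m$. Hence $|\Phi(x)|\geq3m/4$, and the gradient bound gives $|\Phi|\geq m/2$ on $B_{s/2}(x)$.

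*Step 2: the transverse part.* Lemma 2.4 applies on $B_{s/2}(x)$. Integrating it against a cutoff yields
$$\int_{B_{s/4}(x)}|\mathcal F^\perp|^2\leq\frac C{m^2s^2}\int_{B_{s/2}(x)}|\mathcal F^\perp|^2\leq C\eta\int_{B_{s/2}(x)}\tilde e .$$
Sum over a maximal $s/4$-separated subset of $O\setminus\Omega$. This gives $\int_{O\setminus\Omega}|\mathcal F^\perp|^2\leq C\eta N$.

*Step 3: the longitudinal part.* The form
$$\tilde\omega:=m^{-1}\langle\widetilde F,\Phi\rangle=\omega-h+2m^{-1}uh$$
is bounded in $L^1(K)$, and $|\langle\widetilde F,\Psi\rangle|\leq2|\tilde\omega|$ on $O\setminus\Omega$. By (2.1),
$$|d\tilde\omega|+|d^*\tilde\omega|\leq Cm^{-1}\tilde e+Cm^{-1/2}|\nabla\Phi|.$$
The interior estimate for $d+d^*$ gives, on $O$,
$$|\tilde\omega|\lesssim1+I_1\mu+m^{-1/2}I_1\bigl(1_{O'}|\nabla\Phi|\bigr).$$
The last term has squared $L^2$ norm at most $CN/m\leq C\eta N$.

Next, $I_1\mu\leq C\sum_tS_t$, where $S_t(x):=t^{1-n}\mu(B_t(x))$ and $t$ runs over dyadic radii. Fubini's theorem gives $\int_O S_t\leq CtN/m$. On $O\setminus\Omega$, (3.3) gives $\sum_{t'\geq t}S_{t'}\leq C\eta m^2\min\{1,(mt)^{\kappa-2}\}$. Therefore
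$$\int_{O\setminus\Omega}(I_1\mu)^2\leq C\eta mN\sum_tt\min\{1,(mt)^{\kappa-2}\}\leq C\eta N .$$
Since $\tilde e\leq C(1+|\widetilde F|^2)$, the lemma follows. ∎

### 3.3. Calibration inequalities with a power gain

**Proposition 3.2.** *There is $\gamma=\gamma(n)\in(0,\frac12)$ with the following property. Let a function $\chi$ and a $p$-form $\alpha$ be supported in $O$, with $\|\alpha\|\leq\chi$ and with $C^1$ norms $\lesssim1$. Then*
$$\int\chi\bigl(|\nabla\Phi|^2-|\widetilde F|^2\bigr)\lesssim m^{1-\gamma}. \tag{3.4}$$
*If the sequence is source-free and $\mathrm{Err}:=1+m^{-\gamma}N^{1+\gamma}$, then*
$$\int\chi|\nabla\Phi|^2+\int\chi\bigl(|\widetilde F|^2\mathrm{vol}-W\wedge\Xi\bigr)\lesssim\mathrm{Err}, \tag{3.5}$$
$$\int W\wedge\alpha-\int\chi|\widetilde F|^2\lesssim\mathrm{Err}. \tag{3.6}$$
*If moreover $\Phi$ has no zeros in $O'$, then*
$$\int\chi\,\tilde e\lesssim\mathrm{Err}. \tag{3.7}$$

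Inequality (3.4) is a quantitative counterpart of the lower bound in [PPS].

*Proof.* A fixed partition of unity reduces everything to a coordinate ball. We apply Lemmas 3.1 and 2.2 on the $\epsilon/2$-neighbourhood $O''$ of $O$. We may assume that the number $\eta$ chosen below is smaller than any prescribed $c\epsilon^C$, since otherwise the estimates are trivial.

For (3.4), take $\kappa=\frac12$ and $\eta=m^{-1/4}$. As $N=O(m)$, the set $\Omega$ has $(p+2)$-content at most $Cm^{-1/4}$. Apply Lemma 2.2 with $\Gamma=2Y$, $l=p+1$, $w=\tilde e$ and test form $\chi\Theta$. This gives
$$2\int\chi\,Y\wedge\Theta-\int\chi\tilde e\lesssim m^{1-\gamma}.$$
Now use (3.1) and $\int_K|\nabla\Phi|\leq Cm^{1/2}$.

In the source-free case take $\kappa=0$ and $\eta=(N/m)^{1/2}$. Then $\Omega$ has $(p+1)$-content at most $C\eta$. The second part of Lemma 2.2, with $\Gamma=Y$, gives $\int\chi\,Y\wedge\Theta\lesssim\mathrm{Err}$, and (3.1) yields (3.5). The first part, with $\Gamma=W'$, $l=p$ and $w=|F'|^2$, yields (3.6) by (3.2).

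For (3.7), by (3.5) and (3.2) it suffices to bound $\int\chi\,W'\wedge\Xi$. Consider one coordinate component. Split the coordinates as $\mathbb R^p\times\mathbb R^4$, and let $w$ be the coefficient in $W'$ of the volume form of $\mathbb R^4$. We must bound $\int\zeta w$ for $\zeta$ supported in $O$ with $\|\zeta\|_{C^1}\lesssim1$.

Put $\ell:=\eta^{1/(2n)}\geq m^{-1}$. Let $\mathbb D_z$ be the $4$-disc of radius $\ell$ centred at $z$ and parallel to $\mathbb R^4$, and let $\bar w(z)$ be the mean of $w$ over it. Then $|\int\zeta(w-\bar w)|\lesssim\ell N$. Since $W'$ is closed, Stokes' theorem gives
$$|d\bar w|(z)\leq C\ell^{-4}\int_{\partial\mathbb D_z}|W'|,\qquad\text{so}\qquad\|\zeta\bar w\|_{W^{1,1}}\lesssim N/\ell. \tag{3.8}$$

The centres $z$ for which $\partial\mathbb D_z$ meets $\Omega$ form a set of measure at most $C\eta$. By the Hölder and Sobolev inequalities, they contribute $\lesssim\eta^{1/n}N/\ell=\ell N$ to $\int|\zeta\bar w|$.

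For any other $z$, apply Lemma 2.3 to $(\nabla',\Phi)$. On $\partial\mathbb D_z$, Lemma 3.1 gives $|b|\leq2|\nabla\Phi|/m$ and $|\mathfrak c|^2\leq C\tilde e$. We can choose $\beta$ with $\|\beta\|_{L^2}\leq C\ell\|\mathfrak c\|_{L^2}$ on this sphere. Since $\Phi$ has no zeros,
$$|\bar w(z)|\leq C\ell^{-3}\int_{\partial\mathbb D_z}\tilde e .$$
The integral over these $z$ is at most $C\int_{O''\setminus\Omega}\tilde e\lesssim1+\eta N$. This proves (3.7). ∎

## 4. Maximum principles and limiting Higgs zeros

Throughout this section the sequence is source-free in the Local Setting, and $\mathcal Z\subset U$ is the upper limit of its zero sets.

### 4.1. Blow-up sets

For a sequence $a=(a_i)$ with $a_i\geq1$, define the closed set
$$\mathcal B(a):=\Bigl\{x\in U:\ \limsup_{i\to\infty}a_i^{-1}\int_{B_r(x)}\tilde e_i=\infty\text{ for all small }r>0\Bigr\}.$$
It does not depend on the choice of local backgrounds.

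**Proposition 4.1.** *The set $\mathcal B(a)$ is contained in $\mathcal Z$ and obeys the maximum principle.*

*Proof.* If $x\notin\mathcal Z$, apply (3.7) on concentric balls about $x$. Lemma 2.5 then shows that $x\notin\mathcal B(1)$, and $\mathcal B(a)\subset\mathcal B(1)$.

Suppose that $\varrho$ is strictly psh at $x\in\mathcal B(a)$ and has a local maximum on $\mathcal B(a)$ there. Subtract a constant and a small multiple of $d(x,\cdot)^2$. We may then assume that $\varrho(x)=0$, that $\varrho$ is strictly psh on a closed ball $\overline B$ about $x$, and that $\varrho<0$ on $(\mathcal B(a)\cap\overline B)\setminus\{x\}$.

Fix $\zeta\in C_c^\infty(B,[0,1])$ equal to $1$ near $x$. For small $t_0>0$, the closure $K_0$ of $B\cap\{\zeta\neq1\}\cap\{\varrho\geq-3t_0\}$ misses $\mathcal B(a)$. Hence $\int_{K_0}\tilde e_i=O(a_i)$. Put
$$N(t):=1+\int_{B\cap\{\varrho>-t_0(1+t)\}}\tilde e,\qquad0\leq t\leq2 .$$

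For a small fixed $s>0$, some $c\in(0,1)$ and all large $i$, we have on $\overline B$
$$\|\Xi-s\,d\iota_{D\varrho}\Xi\|\leq1-c,\qquad\|\Xi-s\,d\varrho\wedge\iota_{D\varrho}\Xi\|\leq1 .$$
The first inequality follows from (2.3) and compactness of the Grassmannian. The second holds because that form is the pullback of $\Xi$ by the contraction $I-s\,D\varrho\otimes d\varrho$.

Let $\psi=\psi(\varrho)$ be a nondecreasing cutoff which is $0$ for $\varrho\leq-t_0(1+t+\epsilon/2)$ and $1$ for $\varrho\geq-t_0(1+t)$. Set $\chi:=\zeta(\psi+\psi')$ and
$$\alpha:=\chi\,\Xi-s\zeta\,d(\psi\,\iota_{D\varrho}\Xi)=\zeta\psi\,(\Xi-s\,d\iota_{D\varrho}\Xi)+\zeta\psi'\,(\Xi-s\,d\varrho\wedge\iota_{D\varrho}\Xi).$$
Then $\|\alpha\|\leq\chi-c\zeta\psi$.

Form $\mathrm{Err}$ with $N(t+\epsilon)$. The form $W'$ is closed and $\psi\,d\zeta$ is supported in $K_0$. Integration by parts and (3.2) therefore give
$$\Bigl|\int W\wedge(\alpha-\chi\Xi)\Bigr|\lesssim a+\mathrm{Err}.$$
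Combining this with (3.5) and (3.6), we obtain
$$\int\chi|\widetilde F|^2-\int(\chi-c\zeta\psi)|\widetilde F|^2\lesssim a+\mathrm{Err}.$$
Hence $N(t)\lesssim a+\mathrm{Err}$. Lemma 2.5 gives $N_i(0)=O(a_i)$, which contradicts $x\in\mathcal B(a)$. ∎

### 4.2. Bounded reduced energy

**Proposition 4.2.** *Suppose that a background is given on $U$ and that $\mathcal B(1)=\varnothing$. After passing to a subsequence, there are a smooth closed $2$-form $\omega_\infty$ and a closed $\Xi$-calibrated locally integral $p$-current $A$ such that:*

1. *$|\widetilde F_i|^2\mathrm{vol}\rightharpoonup|\omega_\infty|^2\mathrm{vol}+16\pi^2\|A\|$;*
2. *$m_i^{-1}e_i\to0$ and $|\Phi_i|/m_i\to1$ locally uniformly off $\operatorname{spt}A$;*
3. *every neighbourhood of a point of $\operatorname{spt}A$ meets $Z_i$ for all large $i$.*

*Proof.* *Step 1: the concentration set.* We have $[\widetilde F,\Phi]=[F,\Phi]$, and both $d_\nabla\widetilde F$ and $d_\nabla^*\widetilde F-[\nabla\Phi,\Phi]$ are $O(m^{-1/2}|\nabla\Phi|)$. So the stress-energy tensor formed from $(\widetilde F,\nabla\Phi)$ has divergence $O(m^{-1/2}|\widetilde F||\nabla\Phi|)$. The usual proof of monotonicity [FO, Appendix B] then gives
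$$s^{-p}\int_{B_s(x)}\tilde e\leq Cr^{-p}\int_{B_r(x)}\tilde e\qquad(s\leq r,\ r\text{ small}).$$

Pass to a subsequence with $\tilde e_i\,\mathrm{vol}\rightharpoonup\lambda$, and fix a small $\varepsilon_1>0$. Let $\mathcal K$ be the set of $x$ such that $\lambda(\overline B_r(x))\geq\varepsilon_1r^p$ for all $r$ below the geometric scale at $x$. It is closed and has locally finite $\mathcal H^p$ measure.

Near a point outside $\mathcal K$, choose $s_i\to0$ with $m_is_i^4\to\infty$ and $s_i^4\sup|h_i|^2\to0$. By monotonicity, (Q4) applies on all nearby balls of radius $s_i$. Thus $e_i\leq Cs_i^{-4}=o(m_i)$ locally uniformly off $\mathcal K$.

*Step 2: the smooth part.* By (2.1), $\Delta u_i$ and $(d+d^*)(\omega_i-h_i)$ tend to zero in $L^1_{\rm loc}(U)$, and locally uniformly off $\mathcal K$. Along a subsequence, $u_i$ and $\omega_i-h_i$ therefore converge to a harmonic function $u_\infty$ and a closed and coclosed form $\omega_\infty$, both smooth on all of $U$. Off $\mathcal K$ the convergence is in $C^1_{\rm loc}$ and $C^0_{\rm loc}$, respectively. In particular $|\Phi_i|/m_i\to1$ there.

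By Lemma 2.4, off $\mathcal K$ the function $|\mathcal F_i^\perp|^2$ is subharmonic and tends to zero in $L^1_{\rm loc}$. Hence, locally uniformly off $\mathcal K$,
$$\widetilde F_i-\omega_\infty\otimes\Psi_i\to0,\qquad\nabla_i\Phi_i+du_\infty\otimes\Psi_i\to0 .$$

*Step 3: the singular part.* Pass to weak limits. The limit of $Y_i+\omega_\infty\wedge du_\infty$ is a closed $(p+1)$-current of locally finite mass, supported on the $\mathcal H^{p+1}$-null set $\mathcal K$. It therefore vanishes [Fe, 4.1.20]. By (3.1), the limit of $|\nabla_i\Phi_i|^2\mathrm{vol}$ has no singular part.

Let $\lambda'$ be the limit of $(|\widetilde F_i|^2-|\omega_\infty|^2)\mathrm{vol}$, and let $16\pi^2A$ be the limit of $W_i+\omega_\infty\wedge\omega_\infty$. Then $\lambda'$ is the singular part of $\lambda$, so $\operatorname{spt}\lambda'=\mathcal K$. The current $A$ is closed by (3.2), and $16\pi^2A\wedge\Xi=\lambda'$ by (3.1).

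A normal $p$-current concentrated on a set of $\sigma$-finite $\mathcal H^p$ measure is rectifiable, with real multiplicity [AK, §8]. So the orienting $p$-vector of $A$ is simple, and the inequality in (2.2) gives $16\pi^2\|A\|\leq\lambda'$. It follows that $A$ is calibrated and $16\pi^2\|A\|=\lambda'$. This proves (1) and (2).

*Step 4: integrality and zeros.* Consider the discs $\mathbb D_z$ of (3.8), with any fixed small radius. By that estimate, the functions
$$z\mapsto\int_{\mathbb D_z}(W_i'+\omega_\infty\wedge\omega_\infty)$$
are bounded in $W^{1,1}_{\rm loc}$. So they converge in $L^1_{\rm loc}$, to $16\pi^2$ times the total weight of the slice of $A$ in $\mathbb D_z$.

For almost every $z$ the sphere $\partial\mathbb D_z$ misses $\mathcal K$. On it, $F_i'$ is bounded, $b_i\to0$ and $\mathfrak c_i\to\omega_\infty$ uniformly. By Lemma 2.3, the total weight is an integer. Almost every slice of $\mathcal K$ is discrete, and the radius and the coordinate splitting are arbitrary. Hence $A$ has integer multiplicity.

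Finally, suppose that a ball contains no zeros of $\Phi_i$ for infinitely many $i$. By Lemma 2.3 all these integers vanish for discs in the ball, so $A=0$ there. This proves (3). ∎

**Theorem 4.3 (Local structure of the limiting zero set).** *On $U\setminus\mathcal Z$ we have $m_i^{-1}e_i\to0$ locally uniformly. Moreover, $\mathcal Z$ obeys the maximum principle.*

*Proof.* On a small ball in $U\setminus\mathcal Z$, Proposition 4.1 shows that Proposition 4.2 applies to every subsequence. Its part (3) gives $A=0$, and its part (2) gives the first assertion.

Suppose that a strictly psh function $\varrho$ has a local maximum on $\mathcal Z$ at $x$. We may take the maximum to be strict. Proposition 4.1 shows that $x\notin\mathcal B(1)$. Pass to a subsequence with zeros converging to $x$, and apply Proposition 4.2 on a small ball about $x$. Then $x\in\operatorname{spt}A\subset\mathcal Z$.

Let $\psi\ge 0$ be nondecreasing, positive at $\varrho(x)$, and zero below a slightly smaller value. The support of $\psi(\varrho)\,\iota_{D\varrho}\Xi$ meets $\operatorname{spt}A$ in a compact set. Since $A$ is closed, (2.3) gives
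$$0=A\bigl(d(\psi(\varrho)\iota_{D\varrho}\Xi)\bigr)\geq\int\psi(\varrho)\operatorname{tr}_{\vec A}D^2\varrho\;d\|A\|>0 ,$$
a contradiction. ∎

## 5. Tightness and the global Chern–Weil inequality

We return to the Main Setting.

### 5.1. Proof of Theorem A(1)–(3)

Let $R_i\to\infty$, and replace $g$, $\Phi_i$, $m_i$ by $R_i^{-2}g$, $R_i\Phi_i$, $R_im_i$. The annuli $\{R_i/2<\rho<2R_i\}$ converge to the annulus $\{1/2<r<2\}$ in the asymptotic cone. By (Q1) and (Q2), the rescaled energy is at most $C(m_iR_i^{-p}+1)=o(R_im_i)$. By the Green representation, the rescaled $u_i$ has integral at most $CR_i^{3-n}$. So the rescaled sequence is a source-free Local Setting.

Each $Z_i$ is compact. Suppose that $R_i:=\max_{Z_i}\rho\to\infty$ along a subsequence. The rescaled limiting zero set lies in $\{r\leq1\}$ and meets $\{r=1\}$. Since $r^2$ is strictly convex on the cone, this contradicts Theorem 4.3. Hence one compact set contains all the $Z_i$.

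We next claim that
$$\sup_{x\in C_i}\frac{d(x,Z_i)}{\rho(x)}\longrightarrow0 . \tag{5.1}$$
Otherwise, along a subsequence, there are a small $c>0$ and points $x_i\in C_i$ such that $B_{2r_i}(x_i)$ contains no zeros, where $r_i:=c\rho(x_i)$. Summing (Q2) over dyadic annuli gives
$$\mathcal P_i(x_i)\leq Cm_i^{-2}r_i^2\sup_{B_{r_i}(x_i)}e_i+Cm_i^{-1}.$$

If the $x_i$ converge, the limiting open ball misses $\mathcal S$ by (Q5), and we apply Theorem 4.3 on it. If $\rho(x_i)\to\infty$, we apply Theorem 4.3 after rescaling by $R_i=\rho(x_i)$. The first term on the right is scale invariant, so in both cases $\mathcal P_i(x_i)\to0$. This contradicts $x_i\in C_i$ and proves (5.1).

Parts (1) and (2) follow from (5.1), the confinement of the $Z_i$, and (Q5). Part (3) is Theorem 4.3 on $X\setminus\mathcal S$. ∎

### 5.2. The global inequality

From now on $h_i:=-4\pi\sigma_i$. Fix $R\geq R_0$ such that $B_{R/2}$ contains $\mathcal C$ and all the $Z_i$. By Proposition 4.1, $\tilde e_i$ is bounded in $L^1_{\rm loc}(X\setminus\mathcal C)$.

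Call a continuous $p$-form $\Xi'$ *admissible* if $\Xi-\Xi'$ is a uniform limit of differentials of smooth forms compactly supported in $B_R$.

**Proposition 5.1.** *There is $c>0$ such that, for every admissible $\Xi'$,*
$$\int_{B_R}W_i\wedge\Xi'+c\|\sigma_i\|^2_{L^2(X)}\leq C(\Xi').$$

*Proof.* Outside $B_{R/2}$ consider the $2$-form
$$\vartheta:=\langle F,\Phi\rangle-m\mathfrak c=-(m-|\Phi|)\langle F,\Psi\rangle+\tfrac m2\langle[b\wedge b],\Psi\rangle .$$
It satisfies $d\vartheta\wedge\Theta=|\nabla\Phi|^2\mathrm{vol}$ and
$$|\vartheta\wedge\Theta|\leq(m-|\Phi|)|\nabla\Phi|+Cm|\Phi|^{-2}|\nabla\Phi|^2 .$$
For fixed $i$, the right side is $o(\rho^{1-n})$ by (Q1).

On $B_R\setminus B_{R/2}$, the functions $m_i-|\Phi_i|\leq2u_i$ are uniformly bounded, by Theorem 4.3 and (2.1). So $\vartheta\wedge\Theta$ is bounded in $L^1$ there. Stokes' theorem with a cutoff gives $\int_{X\setminus B_R}|\nabla\Phi|^2\leq C$. By (2.2), (Q1) and (Q2),
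$$-\int_{B_R}\langle F\wedge F\rangle\wedge\Xi'=-\int_{B_R}\langle F\wedge F\rangle\wedge\Xi=\int_{B_R}\bigl(|F|^2-|\nabla\Phi|^2\bigr)\leq C .$$

Now expand
$$-\langle F\wedge F\rangle=W-h\wedge h-2h\wedge(\omega-h)-2m^{-1}u\,h\wedge h .$$
By (Q3), the last two terms have $L^1(B_R)$ norm at most $C(1+\|\sigma\|_{L^2})$. Since $h\wedge h$ is closed,
$$-\int_{B_R}h\wedge h\wedge\Xi'=\int_{B_R}|h|^2\geq2c\|\sigma\|^2_{L^2(X)},$$
where the inequality uses finite-dimensionality and unique continuation. Absorbing the linear term finishes the proof. ∎

### 5.3. Proof of Theorem A(4)

Fix a small $t_0>0$ and put
$$N(t):=1+\int_{B_{2R}\cap\{d_{\mathcal S}>t_0(3-t)\}}\tilde e,\qquad 0\le t\le 2 .$$
Let $\chi$ be a cutoff which is $1$ where $d_{\mathcal S}\leq t_0(3-t-\epsilon/2)$ and $0$ where $d_{\mathcal S}\geq t_0(3-t)$.

For our background, $W\wedge\Xi=(|\widetilde F|^2-|\nabla\Phi|^2)\mathrm{vol}$. Proposition 5.1 with $\Xi'=\Xi$, together with (3.4), gives
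$$\int_{B_R}(1-\chi)\bigl(|\widetilde F|^2-|\nabla\Phi|^2\bigr)+c\|\sigma\|_{L^2}^2\lesssim m^{1-\gamma}.$$
Estimate the Higgs term by (3.5) on $X\setminus\mathcal S$. We obtain
$$N(t)+\|\sigma\|_{L^2}^2\lesssim m^{1-\gamma}+m^{-\gamma}N(t+\epsilon)^{1+\gamma}.$$

Lemma 2.5 gives $N(0)=O(m^{1-\gamma})$. Since $t_0$ is arbitrary, the same bound holds for $N(2)$, and then for $\|\sigma\|_{L^2}^2$. Finally, $e\leq2\tilde e+C\|\sigma\|_{L^2}^2$ on compact sets. ∎

## 6. Uniform energy bounds for tame supports

Fix a smooth nondecreasing function $\chi_0$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

### 6.1. Tame supports

**Lemma 6.1 (Cones and edges).** *Suppose that $E$ is a finite disjoint union of closed submanifolds of dimension at most $p-1$. Suppose that every blow-up sequence of $\mathcal S$ centred at points $x_j\to x$ of $E$ subconverges to $T_xE\times C$, for a cone $C$ with smooth embedded link, smoothly and with one sheet away from $T_xE$. Then $\mathcal S$ is tame.*

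*Proof.* Let $r:=d(\cdot,E)$. Near $E$, the submanifold $\mathcal S\setminus E$ has a tubular neighbourhood of radius $3cr$, for some $c>0$. The normal component $V$ of $rDr$ along $\mathcal S$ satisfies $|D^jV|=o(r^{1-j})$, because it vanishes on every blow-up.

Let $f$ be $r^2/2$ minus the function
$$\exp_x(v)\longmapsto\Bigl(1-\chi_0\Bigl(\frac{|v|}{c\,r(x)}\Bigr)\Bigr)\langle V(x),v\rangle ,$$
extended by zero. Then $Df$ is tangent to $\mathcal S$, and $|D^j(f-r^2/2)|=o(r^{2-j})$ for $j\leq2$. The trace of $D^2(r^2/2)$ on any $p$-plane is at least $p-\dim E-o(1)\geq1-o(1)$. ∎

For the rest of the section, $\mathcal S$ is tame. If $E\neq\varnothing$, shrink the domain of $f$ and fix $s_0>0$ such that $\{f\leq s_0\}$ is a compact subset of $B_R$.

The form $\Xi$ vanishes on the tangent spaces of $\mathcal S\setminus E$, since these are coassociative or Lagrangian. This has two consequences.

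- **(F1)** No $\Xi$-calibrated plane is tangent to $\mathcal S$. Hence $d_{\mathcal S}^2$ is strictly psh near $\mathcal S\setminus E$.
- **(F2)** If $\nu$ is a unit normal, every $\Xi$-calibrated plane in $T_x\mathcal S\oplus\mathbb R\nu$ contains $\nu$. Indeed, $\Xi=\nu^\flat\wedge\iota_\nu\Xi$ on this space.

### 6.2. Barriers near the calibrated support

**Lemma 6.2.** *There is $t_1>0$ such that every relatively closed set $\mathcal B\subset X\setminus\mathcal S$ which lies in $\{d_{\mathcal S}\leq t_1\}$ and obeys the maximum principle is empty.*

*Proof.* *Step 1: regular points.* Let $L\subset\mathcal S\setminus E$ be compact. We claim that there is $\varepsilon_L>0$ such that, for $x\in L$ and all sufficiently small $r$,
$$\mathcal B\cap B_{2r}(x)\subset\{d_{\mathcal S}\leq\varepsilon_Lr\}\quad\Longrightarrow\quad\mathcal B\cap B_r(x)=\varnothing . \tag{6.1}$$
Indeed, suppose that $y\in\mathcal B\cap B_r(x)$. By (F1), the function $d_{\mathcal S}^2-\varepsilon_L^2\,d(y,\cdot)^2$ is strictly psh on $B_r(y)$ if $\varepsilon_L$ is small. It is positive at $y$, and nonpositive on $\mathcal S$ and on $\mathcal B\cap\partial B_r(y)$. So it has a local maximum on $\mathcal B$, which is impossible.

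If $E=\varnothing$, this proves the lemma. Otherwise take $L=\mathcal S\setminus\{f<s_0/2\}$. For small $t_1$ we obtain $\mathcal B\subset\{f<s_0\}$.

*Step 2: a barrier near $E$.* Suppose that $\mathcal B\neq\varnothing$, and put $M:=\sup_{\mathcal B}f>0$. Work near the compact set $Q:=\{M/2\leq f\leq s_0\}$. Choose $d_0>0$ such that $d_{\mathcal S}$ is smooth there for $0<d_{\mathcal S}<2d_0$. With $\nu:=Dd_{\mathcal S}$ and $\pi_N$ the normal projection,
$$D^2d_{\mathcal S}=d_{\mathcal S}^{-1}(\pi_N-\nu\otimes\nu)+O(1).$$

Fix a small $\lambda_0>0$ and a large $\lambda_1$. There are $c_1>0$ and $d_1\in(0,d_0/2)$ such that, where $0<d_{\mathcal S}\leq d_1$,
$$\operatorname{tr}_\Pi D^2d_{\mathcal S}\geq c_1/d_{\mathcal S} \tag{6.2}$$
for every calibrated $\Pi$ orthogonal to $Df+\lambda\nu$ with $\lambda\in[\lambda_0,\lambda_1]$. If not, a limit gives such a plane inside $T_x\mathcal S\oplus\mathbb R\nu$. It contains $\nu$ by (F2). But $Df$ is tangent to $\mathcal S$, so $\langle Df+\lambda\nu,\nu\rangle=\lambda\neq0$, a contradiction.

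Since $\int_0dt/t=\infty$, there is a smooth concave function $\psi$ with $\psi(0)=0$ and the following properties.

- $\psi'=\lambda_1$ near $0$, $\psi'(d_1)=\lambda_0$, and $\psi'=0$ on $[d_0,\infty)$.
- $|\psi''(t)|\leq\lambda_0c_1/t$ on $(0,d_1]$, and $|\psi''|\leq C\lambda_0/d_0$ on $[d_1,d_0]$.

Taking first $\lambda_0$ and then $d_1$ small, we also have $\psi\leq M/4$.

Put $\varrho:=f+\psi(d_{\mathcal S})$. Where $d_{\mathcal S}\geq d_1$, this function is strictly psh, provided $\lambda_0$ is small. Where $0<d_{\mathcal S}\leq d_1$, (6.2) gives $\operatorname{tr}_\Pi D^2\varrho>0$ for all calibrated $\Pi\perp D\varrho$. So at each point of $Q\setminus\mathcal S$, the function $e^{\kappa\varrho}$ is strictly psh for large $\kappa$.

*Step 3: conclusion.* The maximum of $\varrho$ on $\overline{\mathcal B}$ is attained at a point $x$ with $f(x)\geq3M/4$. By Step 2, $x\in\mathcal S$. Near $x$, points of $\mathcal B$ therefore satisfy
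$$\lambda_1d_{\mathcal S}\leq f(x)-f\leq C\,d(x,\cdot).$$
If $\lambda_1$ was chosen large enough, (6.1) with $L=\mathcal S\cap Q$ shows that $x\notin\overline{\mathcal B}$. This is a contradiction. ∎

### 6.3. Positive currents with boundary on $\mathcal S$

A $p$-current $A$ of locally finite mass is *$\Xi$-positive* if $A\wedge\Xi=\|A\|$. Its orienting vector is then almost everywhere a convex combination of calibrated planes.

**Lemma 6.3.** *Let $A$ be a closed $\Xi$-positive current on $X\setminus\mathcal S$ with bounded support. Then $\mathbf M(A)<\infty$. Moreover, there are admissible forms $\Xi'$ vanishing near $\mathcal S$ with $A(\Xi')$ arbitrarily close to $\mathbf M(A)$.*

*Proof.* *Step 1: finite mass near a point $y\in\mathcal S\setminus E$.* Take $r$ small. Choose $\psi\geq0$ with small $C^2$ norm, vanishing on $B_r(y)$ and positive outside $B_{2r}(y)$. By (F1), $\varrho:=d_{\mathcal S}^2-\psi$ is strictly psh on $\overline B_{4r}(y)$. Let $\zeta\in C_c^\infty(B_{4r}(y),[0,1])$ equal $1$ on $B_{3r}(y)$.

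Test $\partial A=0$ on $\zeta\chi_0(\varrho/s)\iota_{D\varrho}\Xi$. By (2.3),
$$\int\zeta\chi_0(\varrho/s)\,d\|A\|\leq C\|A\|\bigl(\{\varrho\geq0\}\cap\operatorname{spt}d\zeta\bigr).$$
The set on the right is a fixed compact subset of $X\setminus\mathcal S$. Letting $s\to0$ gives $\|A\|(B_r(y))<\infty$.

*Step 2: collapsing a tube.* Let $\alpha$ be a continuous form which vanishes near $E$ and pulls back to zero on $\mathcal S\setminus E$. Choose $\zeta\in C_c^\infty(\mathcal S\setminus E,[0,1])$ equal to $1$ near $\mathcal S\cap\operatorname{spt}\alpha$. Define
$$\pi_\epsilon(\exp_xv):=\exp_x\bigl([\,1-\zeta(x)+\zeta(x)\chi_0(|v|/\epsilon)\,]\,v\bigr),$$
extended by the identity. These maps are smooth and uniformly Lipschitz. The form $\pi_\epsilon^*\alpha$ vanishes near $\mathcal S$, and equals $\alpha$ outside the $2\epsilon$-tube over $\operatorname{spt}\zeta$.

If $\alpha$ has degree $p$, Step 1 gives $A(\pi_\epsilon^*\alpha)\to A(\alpha)$ as $\epsilon\to0$. If $\alpha$ is smooth of degree $p-1$, then $A(\pi_\epsilon^*d\alpha)=0$, and in the limit
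$$A(d\alpha)=0. \tag{6.3}$$
If $E=\varnothing$, the forms $\Xi'=\pi_\epsilon^*\Xi$ prove the lemma. Assume from now on that $E\neq\varnothing$.

*Step 3: finite mass near $E$.* Since $Df$ is tangent to $\mathcal S$, (6.3) applies to $\chi_0(f/s)(1-\chi_0(2f/s_0))\,\iota_{Df}\Xi$. With (2.3) it gives
$$\|A\|(\{2s\leq f\leq s_0/2\})\leq C\|A\|(\{s_0/2\leq f\leq s_0\}).$$
Letting $s\to0$ proves that $\mathbf M(A)<\infty$.

*Step 4: the forms $\Xi'$.* Let $\phi_t$ be the flow of $-Df$ on $\{0<f<s_0\}$. It exists for all $t\geq0$, because $c|Df|^2\leq f$. It preserves $\mathcal S$ and multiplies $p$-volumes by at most $e^{-ct}$. Hence
$$\tau:=\int_0^\infty\iota_{Df}\,\phi_t^*\Xi\;dt$$
is continuous, satisfies $|\tau|\leq C|Df|$, and pulls back to zero on $\mathcal S\setminus E$.

The integral up to time $t$ has differential $\Xi-\phi_t^*\Xi$. So $d\tau=\Xi$ off $E$, in the sense of distributions. The forms $d(\chi_0(f/s))\wedge\tau$ are bounded uniformly in $s$ and supported in $\{s\leq f\leq2s\}$. Letting $s\to0$ shows that the extension of $\tau$ by zero satisfies $d\tau=\Xi$ across the null set $E$ as well.

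Now put
$$\Xi_s:=\Xi-d\bigl((1-\chi_0(f/s))\tau\bigr)=\chi_0(f/s)\,\Xi+d(\chi_0(f/s))\wedge\tau .$$
Mollifying $\tau$ shows that $\Xi_s$ is admissible. These forms are uniformly bounded and equal $\Xi$ outside $\{f\leq2s\}$, so $A(\Xi_s)\to\mathbf M(A)$ as $s\to0$.

Each $\Xi_s$ satisfies the hypotheses of Step 2. Since $\pi_\epsilon$ is homotopic to the identity by a homotopy supported in $B_R$, the form $\Xi':=\pi_\epsilon^*\Xi_s$ is admissible. Taking first $s$ and then $\epsilon$ small completes the proof. ∎

### 6.4. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* With $t_1$ as in Lemma 6.2, set
$$a_i:=1+\int_{B_R\cap\{d_{\mathcal S}\geq t_1\}}\tilde e_i .$$
By Proposition 4.1 on $X\setminus\mathcal S$, the set $\mathcal B(a)$ obeys the maximum principle and lies in $\mathcal Z\subset B_R$. By the choice of $a_i$, it lies in $\{d_{\mathcal S}\leq t_1\}$. Lemma 6.2 shows that it is empty. Thus $a_i^{-1}\tilde e_i$ is bounded in $L^1_{\rm loc}(X\setminus\mathcal S)$.

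Suppose that $a_i\to\infty$ along a subsequence. Passing to a further subsequence, we have on $X\setminus\mathcal S$
$$a_i^{-1}\tilde e_i\,\mathrm{vol}\rightharpoonup\lambda\neq0,\qquad a_i^{-1}W_i\rightharpoonup A_* .$$
Both limits are supported in $\mathcal C$, and $A_*$ is closed by (3.2). On fixed compact sets $\mathrm{Err}=o(a_i)$. So (3.5) gives $A_*\wedge\Xi=\lambda$, and (3.6) gives $\|A_*\|\leq\lambda$. Thus $A_*$ is $\Xi$-positive and nonzero.

Lemma 6.3 provides an admissible $\Xi'$, vanishing near $\mathcal S$, with $A_*(\Xi')>0$. But Proposition 5.1 gives
$$A_*(\Xi')=\lim_{i\to\infty}a_i^{-1}\int_{B_R}W_i\wedge\Xi'\leq0 .$$
Hence the $a_i$ are bounded.

Now take any admissible $\Xi'$ vanishing near $\mathcal S$, which exists by Lemma 6.3 applied to the zero current. Then $\int_{B_R}W_i\wedge\Xi'$ is bounded, so Proposition 5.1 bounds $\|\sigma_i\|_{L^2}$. Consequently $e_i$ is bounded in $L^1_{\rm loc}(X\setminus\mathcal S)$, and $h_i=0$ is a background.

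Proposition 4.2 with this background gives $A$ and part (1). Its support lies in $\mathcal C$, so Lemma 6.3 gives $\mathbf M(A)<\infty$. A calibrated integral cycle has density at least $1$ on its support, so $\mathcal H^p(\operatorname{spt}A)<\infty$. Part (2) follows from Proposition 4.2, (Q5) and Theorem A. Part (3) follows from (Q6). ∎

*Proof of Corollary C.* The hypothesis means that $\Xi=d\alpha$ for a smooth form $\alpha$ which pulls back to zero on $\mathcal S$. By (6.3), every current $A$ given by Theorem B has $\mathbf M(A)=A(d\alpha)=0$. This applies to every subsequence, so $\mathcal C=\mathcal S$.

Each of the three named manifolds carries a smooth function whose Hessian is positive definite off the zero section [TW]. The first variation of $T$ along its gradient vanishes, so $T$ is supported in the zero section. By the constancy theorem, $\mathcal S$ is the whole zero section. As $X$ deformation retracts onto it, $H^p(X,\mathcal S;\mathbb R)=0$. ∎

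## 7. The resulting picture and open problems

For every sequence in the Main Setting, the hierarchy of [FO] reduces to
$$\mathcal S\subset\mathcal Z=\mathcal C=\mathcal S\cup\mathcal O,$$
and all these sets are compact. For tame $\mathcal S$, the unbounded alternatives of [FO, Theorem D and Corollary F] do not occur, and along a subsequence the excess $\mathcal C\setminus\mathcal S$ is calibrated of codimension four. Two problems are left open.

1. **Arbitrary singularities.** Does Theorem B hold without tameness? The hypothesis enters only through Lemmas 6.2 and 6.3, which concern the calibrated set $\mathcal S$ and involve no gauge theory. Without it, our best energy bound is Theorem A(4).

2. **Existence of excess.** Can the current $A$ be nonzero? We have neither an example nor a general obstruction. When $\mathcal S$ is smooth, Corollary C shows that an example requires $[\Xi]\neq0$ in $H^p(X,\mathcal S;\mathbb R)$.

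## References

- [AK] L. Ambrosio and B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000).
- [Ba] D. Bate, *Purely unrectifiable metric spaces and perturbations of Lipschitz functions*, Acta Math. 224 (2020).
- [CNS] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second-order elliptic equations I. Monge–Ampère equation*, Comm. Pure Appl. Math. 37 (1984).
- [DG] L. De Masi and C. Gasparetto, *Non-rigidity of the absolutely continuous part of $\mathcal A$-free measures*, arXiv preprint.
- [DS] S. Donaldson and E. Segal, *Gauge theory in higher dimensions, II*, Surv. Differ. Geom. 16 (2011).
- [Du] J. Duval, *On a result by Y. Groman and J. P. Solomon*, Math. Ann. 364 (2016).
- [DuS] J. Duval and N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).
- [El] Y. Eliashberg, *Topological characterization of Stein manifolds of dimension $>2$*, Internat. J. Math. 1 (1990).
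- [FNO] D. Fadel, Á. Nagy and G. Oliveira, *The asymptotic geometry of $\mathrm G_2$-monopoles*, Mem. Amer. Math. Soc. 303 (2024).
- [FO] D. Fadel and G. Oliveira, *Large mass limits of $\mathrm G_2$ and Calabi–Yau monopoles: calibrated concentration, Higgs zeros, and abelianization*, arXiv:2608.05128.
- [Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.
- [GS] Y. Groman and J. P. Solomon, *A reverse isoperimetric inequality for $J$-holomorphic curves*, Geom. Funct. Anal. 24 (2014).
- [HL] F. R. Harvey and H. B. Lawson, *An introduction to potential theory in calibrated geometry*, Amer. J. Math. 131 (2009).
- [Li1] Y. Li, *The large mass limit of $\mathrm G_2$ and Calabi–Yau monopoles*, arXiv:2503.12075.
- [Li2] Y. Li, *Large mass $\mathrm G_2$ and Calabi–Yau monopoles near a smooth calibrated submanifold*, arXiv:2612.13910.
- [PPS] D. Parise, A. Pigati and D. Stern, *Nonabelian Yang–Mills–Higgs and Plateau's problem in codimension three*, J. Reine Angew. Math. 837 (2026).
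- [Sc] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.
- [Se] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
- [Ti] G. Tian, *Gauge theory and calibrated geometry, I*, Ann. of Math. 151 (2000).
- [TW] C.-J. Tsai and M.-T. Wang, *Mean curvature flows in manifolds of special holonomy*, J. Differential Geom. 108 (2018).
- [Wh] B. White, *Controlling area blow-up in minimal or bounded mean curvature varieties*, J. Differential Geom. 102 (2016).
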